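\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\dER}{d_{\mathrm{ER}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\title{The Phase Diagram of the Planted Clique Landscape:\\ Sharp Thresholds for the Overlap Gap Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
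A clique of size $k$ is planted in $G(n,\frac12)$. Gamarnik and Zadik conjectured for which $K\ge k$ the dense $K$-vertex subgraphs have the Overlap Gap Property (OGP) with respect to the clique. We determine this phase diagram, with sharp constants, for all $(\log n)^5\le k\le K=o(n)$. Put $\tau=\sqrt{K\log(n/K)}$. The OGP holds when $\tau/2<k<n/(2e\tau)$ and fails on both sides of this interval. For $K=k$ the threshold is $k\sim(3n^2/(4e^2\log n))^{1/3}$.

We obtain these results by showing that the first moment curve predicts the \emph{increments} of the overlap-restricted optimum. We also show that, for $K>n^{1/5+\eps}$, it misses the \emph{value} of the optimum by more than the depth of the overlap gap. The proof therefore compares the optimization problems with each other, by a cavity argument.
\end{abstract}

\tableofcontents

\section{Introduction}

In the planted clique model \cite{Jer92}, a set $\PC$ of $k$ vertices is chosen uniformly at random in a graph $G_0\sim G(n,\frac12)$, and all missing edges inside it are added. The resulting graph $G$ determines $\PC$ with high probability (w.h.p.) once $k\ge(2+\eps)\log_2n$. Polynomial-time recovery is known only for $k=\Omega(\sqrt n)$ \cite{AKS98}. This paper is about a geometric account of this gap proposed by Gamarnik and Zadik \cite{GZ}.

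\paragraph{The landscape of dense subgraphs.}
Fix $K\ge k$ (written $\bar k$ in \cite{GZ}). Let $d(z)$ be the largest number of edges of $G$ spanned by a $K$-set that meets $\PC$ in exactly $z$ vertices. If $d$ has a well, then sufficiently dense sets have either small or large overlap with $\PC$. This is the \emph{Overlap Gap Property} (OGP), and it obstructs local search.

Gamarnik and Zadik bounded $d$ from above by a first moment curve and conjectured that $d$ has the same shape \cite[Conjecture 1]{GZ}. In terms of $\tau=\sqrt{K\log(n/K)}$, the prediction is that $d$ decreases if $k\ll\tau$, has a well if $\tau\ll k\ll n/\tau$, and increases if $k\gg n/\tau$.\footnote{Numbering in \cite{GZ,EG22} refers to the arXiv versions. Conjecture 1 of \cite{GZ} prints the first boundary as $K\asymp k^2\log(n/k^2)$. Theorem 1 there, from which the conjecture is derived, has $K\asymp k^2/\log(n/k^2)$, that is, $k\asymp\tau$. Our results show that the latter is correct.} The two boundaries meet at $k=\sqrt n$.

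\paragraph{Earlier work.}
The OGP was proved in \cite{GZ} for $K=\Theta(n^\alpha)$ with $\alpha<0.0917$. The closest later work is by El Cheairi and Gamarnik \cite[Theorems 2.12 and 2.13]{EG22}, who treat $K=k=n^\alpha$. They state the OGP for $\alpha<1/2$, and for $1/2\le\alpha<2/3$ subject to a conjecture on the densest subgraph of $G_0$. They conjecture that it is absent for $\alpha\ge2/3$. Gaussian analogues are studied in \cite{GJS21,BWZ20}, and Markov chains on other state spaces in \cite{CMZ23,GJX25}.

\subsection*{Contribution and Discussion}

\paragraph{The phase diagram.}
We establish all three phases for $(\log n)^5\le k\le K=o(n)$ and locate their boundaries up to a factor $1+o(1)$ (Theorem \ref{thm:phase} and Table \ref{tab}). For $K=k=n^\alpha$ this gives the OGP unconditionally for all $\alpha<2/3$, and its absence for $\alpha\ge2/3$. The phase diagram follows from an asymptotic formula for the curve $d$ (Theorem \ref{thm:curve}).

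\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
Clique size & Shape of $d$ & Overlap of the densest $K$-set\\ \hline
$k<\tau/2$ & decreasing & $o(k)$\\
$\tau/2<k<\tau$ & OGP & $o(k)$\\
$\tau<k<n/(2e\tau)$ & OGP & $(1-o(1))k$\\
$n/(2e\tau)<k$ & increasing & $(1-o(1))k$\\ \hline
\end{tabular}
\caption{The phases, with $\tau=\sqrt{K\log(n/K)}$.}\label{tab}
\end{table}

Here ``decreasing'' and ``increasing'' compare overlaps whose ratio is at least $1+\delta$, for any fixed $\delta>0$. Some such convention is needed, because the step-by-step reading of the conjecture is false in the decreasing phase (Remark \ref{rem:literal}). In the increasing phase we also prove step-by-step monotonicity, except when $k$ is within a factor $O(\log(n/K))$ of the threshold.

\paragraph{The first moment value is not attained.}
The strategy of \cite{GZ,EG22} is to show that the densest subgraph of $G_0$ matches its first moment bound to within the depth of the well, which is $K$ up to logarithmic factors. Proposition \ref{prop:gap} shows that this is false for $K=n^\alpha$ with $\alpha>1/5$.

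That proposition also disproves Conjecture 2.3 of \cite{EG22}. For $\alpha>1/9$ it is incompatible with the error terms stated in Theorems 2.1, 2.2 and 2.4 there, though not with their leading-order asymptotics. We use no result of \cite{GZ} or \cite{EG22}.

\paragraph{The method.}
We never compute $d(z)$. Instead we vary the size of the pool from which the $z$ clique vertices are drawn. For one pool size, overlap $z$ is typical, and by symmetry the constraint costs almost nothing. We then find the cost of shrinking the pool to size $k$. This is a zero-temperature cavity argument in the spirit of \cite{ASS03}, in which clusters of dense sets act as the states of a random energy model \cite{Der81}. Our second moment lemma uses the flatness truncation of \cite{BBSV19,GZ}, followed by concentration as in \cite{Fri90,EG22}.

\paragraph{Notations.}
Logarithms are natural, and $C,c$ denote positive constants. Throughout,
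\[
L=\log\frac nK,\qquad \tau=\sqrt{KL},\qquad s=\sqrt{K/L},\qquad z_0=\frac{kK}{n}=ke^{-L}.
\]
Thus $L\to\infty$, $\tau=sL$, $K=s\tau$, and $z_0$ is the mean overlap of a random $K$-set.

\section{Main Results}

\subsection{The Overlap-Restricted Densest Subgraph Curve}

Let $\dER$ be the largest number of edges spanned by a $K$-set in $G_0$, the graph before planting. As in \cite{GZ}, we consider overlaps $\lfloor z_0\rfloor\le z\le k$. Define
\[
I(z)=z\log\frac z{z_0}-z+z_0,\qquad \Phi(z)=\frac14\big(z^2-sI(z)\big).
\]

\begin{theorem}\label{thm:curve}
Suppose $1\le k\le K$ and $(\log n)^5\le K=o(n)$. For every $\delta>0$ there is $C_\delta$ such that w.h.p., for all integers $\lfloor z_0\rfloor\le z\le k$,
\[
\big|d(z)-\dER-\Phi(z)\big|\le\delta\big(z^2+sz+sI(z)\big)+C_\delta\log n\,\sqrt{K(z+\log^2n)}.
\]
\end{theorem}

The term $z^2/4$ is the gain from the planted edges. The term $sI(z)/4$ is the price of an atypical overlap.

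\subsection{The Overlap Gap Property and its Phase Transitions}

We use a quantitative form of \cite[Definition 1]{GZ}.

\begin{definition}\label{def}
The \emph{$K$-OGP} holds if there are a constant $c>0$, deterministic integers $\lfloor z_0\rfloor\le z_1<\zeta_1<\zeta_2<z_2\le k$ with $\zeta_1\ge cs$ and $\zeta_2\ge(1+c)\zeta_1$, and a \emph{depth} $D\ge cK/L$, such that w.h.p.
\[
\max_{\zeta_1\le z\le\zeta_2}d(z)\le\min\{d(z_1),d(z_2)\}-D.
\]
\end{definition}

\begin{theorem}[Phase diagram]\label{thm:phase}
Suppose $(\log n)^5\le k\le K=o(n)$, and fix $\delta\in(0,1)$. Below, $z,z'$ range over the integers in $[\lfloor z_0\rfloor,k]$.
\begin{itemize}
\item[(1)] If $(1+\delta)\frac\tau2\le k\le(1-\delta)\frac n{2e\tau}$, the $K$-OGP holds with depth $\Omega\big(\frac KL\log^2\frac s{z_0}\big)$.
\item[(2)] If $k\le(1-\delta)\frac\tau2$, then w.h.p.\ $d(z')<d(z)$ whenever $z'\ge(1+\delta)z$ and $z'\ge\min\{\log^4n,\delta s\}$.
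\item[(3)] If $k\ge(1+\delta)\frac n{2e\tau}$, then w.h.p.\ $d(z')>d(z)$ whenever $z'\ge(1+\delta)z$.
\item[(4)] W.h.p.\ every densest $K$-set of $G$ has overlap $o(k)$ if $k\le(1-\delta)\tau$, and overlap $(1-o(1))k$ if $k\ge(1+\delta)\tau$.
\end{itemize}
In particular, the $K$-OGP fails in cases (2) and (3).
\end{theorem}

In terms of $K$, the OGP ends at $K\sim4k^2/\log(n/k^2)$ when $k=o(\sqrt n)$, and at $K\sim n^2/(4e^2k^2\log(k^2/n))$ when $k=\omega(\sqrt n)$. Substituting $K=k$ in the theorem gives the following.

\begin{corollary}
Let $(\log n)^5\le K=k=o(n)$ and $k_c=\big(\frac{3n^2}{4e^2\log n}\big)^{1/3}$. The OGP holds if $k\le(1-\delta)k_c$ and fails if $k\ge(1+\delta)k_c$.
\end{corollary}

The next theorem gives the quantitative clauses (a)--(c) of \cite[Conjecture 1]{GZ}.

\begin{theorem}\label{thm:clauses}
Under the assumptions of Theorem \ref{thm:phase}, the following hold w.h.p.
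\begin{itemize}
\item[(1)] Suppose $k=\omega(\tau)$ and $k=o(n/\tau)$. For all constants $C_0\ge1$ and $0<D_1<D_2$, we have $C_0z_0<D_1\lceil s\rceil<D_2\lceil s\rceil<(1-\delta)k$ and
\[
\max_{D_1\lceil s\rceil\le z\le D_2\lceil s\rceil}d(z)+\omega(K/L)\le d(\lfloor C_0z_0\rfloor)\le d(\lfloor(1-\delta)k\rfloor).
\]
\item[(2)] For some $E=E(\delta)$, we have $d(z+1)>d(z)$ whenever $E\tau\le z\le(1-\delta)k$ or $E\sqrt{K\log n}\le z<k$.
\end{itemize}
\end{theorem}

For example, if $K=k=n^\alpha$ with $\alpha>2/3$, then $d$ is strictly increasing on all of $[z_0,k]$.

\begin{remark}\label{rem:literal}
Step-by-step monotonicity can fail in the decreasing phase. Take $k=\lfloor n^{1/4}\rfloor$ and $K=\lfloor\lambda n^{3/4}\rfloor$, with $\lambda>0$ so small that $\lfloor C_0z_0\rfloor=0$. A densest $K$-set of $G_0$ is independent of $\PC$ and has edge density $\frac12+o(1)$ w.h.p. With probability tending to $\lambda^2e^{-\lambda}/4$, it meets $\PC$ in exactly two vertices, and these are nonadjacent in $G_0$. In that case $d(2)>\dER\ge d(0)$.
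\end{remark}

\subsection{Failure of Low-Temperature MCMC}

The bottleneck argument of \cite[Section 2.5]{GZ} no longer needs a conjecture. Let $\pi_\beta$ be the distribution on $K$-sets with $\pi_\beta(S)\propto\exp(\beta|E[S]|)$, where $E[S]$ is the set of edges of $G$ inside $S$.

\begin{corollary}\label{cor:mcmc}
In case (1) of Theorem \ref{thm:phase}, let $\beta\ge CL^2/\log^2(s/z_0)$ with $C=C(\delta)$ large. W.h.p.\ $G$ has the following property. Run any $\pi_\beta$-reversible chain that swaps at most one vertex per step, started from $\pi_\beta$ conditioned on overlap at most $\zeta_1$. Then its overlap exceeds $\zeta_1$ within $t$ steps with probability at most $t\,e^{-c\beta K/L}$.
\end{corollary}

For $K=k=n^\alpha$ with $\alpha<2/3$, a large constant $\beta$ suffices.

\subsection{The $K$-Densest Subgraph of $G(n,\frac12)$}

\begin{proposition}\label{prop:gap}
Let $K=n^{\alpha+o(1)}$ with $1/9<\alpha<1$, and let $t_*=\sqrt{2\binom K2\log\binom nK}$. Then w.h.p.
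\[
\dER\le\frac12\binom K2+\frac{t_*}2-K^{3/2}\Big(\frac Kn\Big)^{1/8}n^{-o(1)}.
\]
\end{proposition}

The first two terms agree with the first moment value in \cite{GZ} up to $O(\sqrt{K\log^3n})$. The third exceeds $K$ by a power of $n$ when $\alpha>1/5$.

\section{Near-Optimal Subgraphs of $G(n,\frac12)$}\label{sec:near}

In this section and the next we work under the assumptions of Theorem \ref{thm:curve}. Set
\[
\eps=\max\{e^{-L/1000},K^{-1/1000}\},\qquad H_*=K^{3/2}\sqrt{L+1}=(1+o(1))K\tau.
\]
Fix the location of $\PC$ and let $B$ be the set of the other $n-k$ vertices. Extend $\PC$ by auxiliary vertices to a list $w_1,\dots,w_{\lfloor2\eps n\rfloor}$. Write $W_m=\{w_1,\dots,w_m\}$, so that $W_k=\PC$. We call $W_m$ the \emph{pool}.

Give all pairs of vertices independent uniform signs $\xi_{uv}$, where $+1$ means an edge of $G_0$ for pairs in $B\cup W_k$. Put $\xi_{uu}=0$ and
\[
H(S)=\sum_{\{u,v\}\subseteq S}\xi_{uv},\qquad \xi(U,U')=\sum_{u\in U,\,v\in U'}\xi_{uv},\qquad \xi_U=(\xi_{uv})_{u,v\in U}.
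\]
We study two optimal values:
\begin{align*}
\cF(m)&=\max\{H(S):S\subseteq B\cup W_m,\ |S|=K\},\\
\cV(z,m)&=\max\{H(T)+\xi(A,T):T\subseteq B,\ |T|=K-z,\ A\subseteq W_m,\ |A|=z\}.
\end{align*}
Planting turns every sign inside $\PC$ into $+1$, so
\begin{equation}\label{eq:reduce}
d(z)-\dER=\frac12\binom z2+\frac12\big(\cV(z,k)-\cF(k)\big).
\end{equation}
The standard inequalities we use are stated in Appendix \ref{app}.

\begin{lemma}\label{lem:norm}
W.h.p.\ the following hold.
\begin{itemize}
\item[(i)] $\|\xi_U\|\le C\sqrt{|U|\log(2en/|U|)}$ for all nonempty $U$. Hence $\|\xi_U\|=O(\tau)$ if $|U|=O(K)$, and $\|\xi_U\|=O(\sqrt\eps\,\tau)$ if $|U|=O(\eps K)$.
\item[(ii)] $H(S)\le(1+O(\eps))H_*$ whenever $|S|\le(1+\eps)K$.
\item[(iii)] (Resizing.) If $U\subseteq B'\subseteq B$, $1\le|U|\le2K$ and $|B'|\ge n/2$, then $U$ can be enlarged, or reduced, by one vertex of $B'$ so that $H$ drops by at most $O(\tau)$.
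\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are union bounds, using the matrix norm bound and Hoeffding's inequality respectively. For (iii), recall that $|\xi(U,U')|\le\sqrt{|U||U'|}\,\|\xi_{U\cup U'}\|$. So some $u\in U$ has $\xi(u,U)=O(\tau)$. Likewise, among any $K$ vertices outside $U$, some $v$ has $\xi(v,U)\ge-O(\tau)$.
\end{proof}

In particular,
\begin{equation}\label{eq:inner}
|H(A)|=O(\sqrt\eps\,|A|\tau)\qquad\text{when }|A|=O(\eps K).
\end{equation}

\begin{lemma}\label{lem:ground}
W.h.p.\ $\cF(0)\ge(1-\eps)H_*$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:second} to the sets of pairs inside $K$-subsets of $B$. Here $M=\binom K2$ and $\log\binom{|B|}K=K(L+1)-O(K^2/n+\log K)$. So $\mu M=(1-o(\eps))H_*$ and $\mu^2=(4+o(1))L/K$. Given $S$, classify the sets $S'$ by $u=|S\cap S'|$. We use that $u\log(ev/u)\le v$ for all $u,v>0$.

If $u\le K/3$, the class is a fraction at most $\binom Ku(K/|B|)^u$ of the family, and $\mu^2\binom u2\le0.7uL$. Condition (a) of the lemma therefore holds with $\Delta=u(\log(eK/u)-L/4)\le Ke^{-L/4}$.

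If $r=K-u<2K/3$, take $h=r\log(eK/r)$. The class has size at most $\binom Kr\binom nr\le e^{2h+rL}$. Also $D=\binom K2-\binom u2\ge\frac23r(K-1)$, so $0.49\mu^2D\ge\frac54rL$. Condition (b) holds with $\Delta=102h-rL/4\le102Ke^{-L/408}$.

The loss in Lemma \ref{lem:second} is thus $O\big(K\sqrt{Ke^{-L/408}+L^2+\log n}\big)=o(\eps H_*)$.
\end{proof}

\begin{lemma}[Clustering]\label{lem:cluster}
W.h.p., any $K$-sets $S,S'\subseteq B$ with $w:=\frac1K\min\{|S\cap S'|,|S\setminus S'|\}\ge\eps$ satisfy $H(S)+H(S')\le(2-w/100)H_*$.
\end{lemma}

\begin{proof}
Let $U=S\cap S'$ and $|U|=qK$. Write
\[
H(S)+H(S')=Y+(2-\sqrt2)H(U),\qquad Y=\sqrt2H(U)+\big(H(S)-H(U)\big)+\big(H(S')-H(U)\big).
\]
The squares of the coefficients of $Y$ sum to $2\binom K2\le K^2$. Let $\ell=L+1$, and let $h(q)\le w\log(e/w)$ be the binary entropy. There are at most $e^{K(q\ell+h(q))}$ choices of $U$ and at most $e^{K((2-q)\ell+2h(q))}$ choices of $(S,S')$. By Hoeffding's inequality, w.h.p.\ all pairs satisfy
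\[
\frac Y{H_*}\le\sqrt{4-2q+\frac{4h(q)}\ell+o(\eps)},\qquad \frac{H(U)}{H_*}\le q\sqrt{q+\frac{h(q)}\ell+o(\eps)}.
\]
Hence
\[
\frac{H(S)+H(S')}{H_*}\le\Psi(q)+\frac{2h(q)}\ell+o(\eps),\qquad \Psi(q)=\sqrt{4-2q}+(2-\sqrt2)q^{3/2}.
\]
We have $\Psi(0)=\Psi(1)=2$ and $\Psi''\ge\frac34(2-\sqrt2)-2^{-3/2}>0.08$. So $\Psi(q)\le2-0.02w$. Finally, $w\ge e^{-L/1000}$ gives $2h(q)/\ell\le0.003w$ for large $n$.
\end{proof}

Let $\Omega_B$ be the event of Lemmas \ref{lem:ground} and \ref{lem:cluster}. It depends only on $\xi_B$. Let $\Omega$ be its intersection with the event of Lemma \ref{lem:norm}.

\section{Proof of Theorem \ref{thm:curve}}

\subsection{Roadmap}

By \eqref{eq:reduce}, we must show that $\cF(k)-\cV(z,k)\approx\frac s2I(z)$. Overlap $z$ is typical for a pool of size $m_z\approx zn/K$, so $\cV(z,m_z)\approx\cF(m_z)$.

We group the near-optimal subsets of $B$ into almost disjoint clusters. Symmetry shows that the $r$th best cluster lies about $\frac s2\log r$ below a common reference level (Proposition \ref{prop:count}). From this we deduce that $\cV(z,m)$ grows at rate $sz/2$ in $\log m$ (Proposition \ref{prop:pool}). It follows that
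\[
\cF(m_z)-\cV(z,k)\approx\frac{sz}2\log\frac z{z_0},\qquad \cF(m_z)-\cF(k)\approx\frac s2(z-z_0).
\]
The difference of these two quantities is $\frac s2I(z)$.

\subsection{Key lemmas}

Let $C_1$, and then $C_2$, be sufficiently large absolute constants. Call a $K$-subset $S$ of $B$ \emph{good} if $H(S)\ge(1-C_1\eps)H_*$. Fix $B_0\subset B$ with $|B\setminus B_0|=\lceil\eps n\rceil$.

Choose a maximal family $T_1,\dots,T_N$ of good sets with pairwise intersections at most $K/2$, in two stages. First choose a maximal such family inside $B_0$, looking only at $\xi_{B_0}$. Then extend it, looking only at $\xi_B$. On $\Omega_B$, Lemma \ref{lem:cluster} gives three facts:
\begin{itemize}
\item $|T_i\cap T_j|=O(\eps K)$ for $i\ne j$;
\item every good set $S$ has $|S\triangle T_j|=O(\eps K)$ for some $j$;
\item if moreover $S\subseteq B_0$, this $T_j$ can be taken from the first stage.
\end{itemize}

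For integers $(1-\eps)K\le K_0\le K$ and $0\le a\le\eps K$, and a set $A$ of $a$ pool vertices, define
\begin{align*}
X_j(A)&=\max\{H(T)+\xi(A,T):T\subseteq B,\ |T|=K_0,\ |T\triangle T_j|\le C_2\eps K\},\\
b_j(K_0,a)&=\E[X_j(A)\mid\xi_B].
\end{align*}
We call the sets $T$ in this maximum \emph{cluster $j$}. For given $(K_0,a)$, rank the clusters by decreasing $b_j(K_0,a)$, and write $b_{(r)}$, $T_{(r)}$, $X_{(r)}$ for rank $r$. By Jensen's inequality $b_j(K_0,a)$ is nondecreasing in $a$, and hence so is $b_{(r)}(K_0,a)$. Note that $b_j(K_0,0)$ is the maximum of $H$ on cluster $j$.

\begin{lemma}\label{lem:rem}
Condition on $\xi_B\in\Omega_B$. With probability $1-O(1/n)$ the following hold for all $K_0,a,m$, all ranks $r\le N$ and all nonempty $A\subseteq W_m$. Put $\cE=\log r+\log\binom m{|A|}+10\log n$.
\begin{itemize}
\item[(i)] $\xi(A,T_{(r)})\le\sqrt{2|A|K\cE}$, and $\sum_{v\in A}|\xi(v,T_{(r)})|\le\sqrt{2|A|K(\cE+|A|)}$.
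\item[(ii)] If $|A|=a$, then $|X_{(r)}(A)-b_{(r)}-\xi(A,T_{(r)})|\le C\sqrt{\eps aK\cE}$.
\item[(iii)] If $1\le a\le m\le ae^{2L}$ and $aL/2\le\log r\le4aL$, then some $i\le r$ and some $A'\subseteq W_m$ with $|A'|=a$ satisfy
\[
\xi(A',T_{(i)})\ge\sqrt{2aK\Big(\log r+\log\binom ma\Big)}-C\big(\sqrt\eps\,a\tau+\sqrt{aK\log n}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Each inequality in (i) fails with probability at most $e^{-\cE}$ by Hoeffding's inequality. For the second one, take a union bound over the $2^{|A|}$ sign patterns.

The function $X_j(A)-\xi(A,T_j)$ of the signs between $A$ and $B$ is convex and $\sqrt{aC_2\eps K}$-Lipschitz, with mean $b_j$. So (ii) fails with probability $O(e^{-\cE})$ by Talagrand's inequality. Since $\sum_{r\le N}1/r\le n$, a union bound proves (i) and (ii).

For (iii), halving $r$ changes the square root by $O(s)$. So it suffices to treat powers of two with $\log r\ge aL/3$, and then there are at most $n^5$ cases. Apply Lemma \ref{lem:second} to the sets $A'\times T_{(i)}$, $i\le r$. Here $M=aK$ and $\mu^2=O(L/K)$. Given $(A',i)$, put all $(A'',i')$ with $i'\ne i$ in one class. It satisfies (a) with $\Delta=O(\eps aL)$.

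Classify the remaining sets by $t=|A'\setminus A''|$, and take $h=t\log(ea/t)$ and $D=tK$. The class has size at most $e^{2h+t\log(m/a)}$. Also
\[
0.49\mu^2D\ge0.98\,t\big(L/3+\log(m/a)\big)\ge t\log(m/a)+tL/4.
\]
So (b) holds with $\Delta=102h-tL/4\le102ae^{-L/408}$. Finally, $\mu^4M=O(aL^2/K)=O(\eps aL)$.
\end{proof}

Put $z_-=\lceil\log^{3/2}n\rceil$. For $z_-\le a\le\eps K$, let $m_a$ be the largest $m$ with
\[
\frac{Km}{|B|+m}\le a-\sqrt{a\log n}.
\]
Then $m_a=(1+o(1))an/K$ and $\log\binom{m_a}a=(1+o(1))aL$. All $o(1)$ terms below are uniform in the parameters.

\begin{lemma}[Symmetry]\label{lem:sym}
Let $z_-\le a\le\eps K$ and $|K'-K|\le\eps K$. Let $S$ be a uniformly chosen maximizer of $H$ among the $K'$-subsets of $B\cup W_{m_a}$, and put $T=S\cap B$ and $A=S\setminus B$. On $\Omega$, outside an event of probability $O(a^{-1}\log^{1/4}n+n^{-1/4})$:
\begin{itemize}
\item[(a)] $\big||A|-K'm_a/(|B|+m_a)\big|\le\sqrt{a\log n}$, and so $|A|=(1+o(1))a$;
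\item[(b)] $H(S)=H(T)+(2+o(1))a\tau$;
\item[(c)] for some $j$, we have $|T\triangle T_j|\le C_2\eps K/2$ and $\xi(A,T_j)=(2+o(1))a\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y=(B\setminus B_0)\cup W_{m_a}$. The joint law of the signs and $S$ is invariant under permutations of $B\cup W_{m_a}$. So we may fix the signs and $S$, and regard $W_{m_a}\subseteq Y$ as uniformly random nested sets of the given sizes. The hypergeometric tail bound gives (a) and $|Y\cap S|=O(\eps K)$.

On $\Omega$ we have $H(S)=(1+O(\eps))H_*$, and the norm bounds of Lemma \ref{lem:norm} hold for subsets of $B\cup W_{m_a}$. These facts are permutation invariant. The numbers $f_v=\xi(v,S)1_{v\in S}$ then satisfy
\[
\sum_vf_v=2H(S)=(2+o(1))K\tau,\qquad \sum_vf_v^2\le K'\|\xi_S\|^2=O(K\tau^2).
\]
The sum of $f_v$ over a uniform subset of density $p$ has mean $p\sum f_v$ and variance at most $p\sum f_v^2$. By Chebyshev's inequality, except with probability $O(a^{-1}\log^{1/4}n)$,
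\begin{equation}\label{eq:deg}
\xi(A,S)=(2+o(1))a\tau,\qquad \xi(Y\cap S,S)=O(\eps K\tau).
\end{equation}
Now $H(S\setminus U)=H(S)-\xi(U,S)+H(U)$ for $U\subseteq S$. Taking $U=A$ and using \eqref{eq:inner} gives (b). Taking $U=Y\cap S$ gives $H(S\cap B_0)\ge(1-O(\eps))H_*$. After resizing inside $B_0$, this set is good if $C_1$ is large. So $|S\triangle T_j|=O(\eps K)$ for a set $T_j\subseteq B_0$ from the first stage.

The choice of this $T_j$ is unaffected by permutations of $Y$. We may therefore fix $T_j$ as well, and $W_{m_a}$ is still a uniform subset of $Y$, of density $O(a/(\eps K))$. For $v\in Y$ put $g_v=(\xi(v,S)-\xi(v,T_j))1_{v\in S}$. The set $U=S\triangle T_j$ contains $Y\cap S$, so
\[
\sum_vg_v^2\le|U|\,\|\xi_U\|^2=O(\eps^2K\tau^2),\qquad \sum_v|g_v|=O(\eps^{3/2}K\tau).
\]
Hence $\xi(A,S)-\xi(A,T_j)$ has mean $O(\sqrt\eps\,a\tau)$ and variance $O(\eps a\tau^2)$. Chebyshev's inequality and \eqref{eq:deg} give (c).
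\end{proof}

\begin{lemma}[Raising the overlap]\label{lem:raise}
W.h.p., for all $0\le z<m$ with $z\le0.9K$,
\[
\cV(z,m)-\cV(z+1,m)\le C\tau+C\sqrt{K\Big(\log\frac{em}{m-z}+\frac{\log n}{m-z}\Big)}=O(\sqrt{K\log n}).
\]
\end{lemma}

\begin{proof}
For each $z$-set $A\subseteq W_m$ choose a best completion $T_A\subseteq B$, looking only at the signs inside $B\cup A$. It is independent of the signs between $W_m\setminus A$ and $B$. Apply Hoeffding's inequality to $\xi(W_m\setminus A,T_A)$ and take a union bound over $z$, $m$ and $A$. W.h.p., in every case some $v\in W_m\setminus A$ has
\[
\xi(v,T_A)\ge-\sqrt{2K\Big(\log\frac{em}{m-z}+\frac{3\log n}{m-z}\Big)}.
\]
By Lemma \ref{lem:norm}(i), some $u\in T_A$ has $\xi(u,T_A\cup A)=O(\tau)$. For the optimal $A$, replace $u$ by $v$.
\end{proof}

\subsection{Counting the clusters}

Fix a small $\delta>0$. Constants in $O(\cdot)$ do not depend on $\delta$, while those in $O_\delta(\cdot)$ may.

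Let $\cZ$ be a grid of integers from $z_-$ to $\lfloor K^{3/4}\rfloor$ whose gap at $z$ is at most $\delta z/\log n$. Include $\lfloor z_0\rfloor$ and $k$ if they lie in this range. We can arrange that $|\cZ|=O_\delta(\log^2n)$ and $\sum_{z\in\cZ}1/z=O_\delta(\log^{-1/2}n)$.

\begin{proposition}\label{prop:count}
W.h.p.\ the following holds for every $z\in\cZ$, with $y=\cF(m_z)-\frac32z\tau$. We have $\log N\ge\eps KL/2$, and
\begin{equation}\label{eq:count}
b_{(r)}(K-z,z)=y-(1+O(\delta))\frac s2\log r\qquad\text{for } zL\le\log r\le\eps KL/2.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$, put $K_0=K-z$, and abbreviate $b_{(r)}(a)=b_{(r)}(K_0,a)$. Let $a_i=\lfloor z(1+\delta)^i\rfloor$ for those $i\ge0$ with $a_i\le\eps K$. Let $F_i$ be the maximum of $H$ over the $(K_0+a_i)$-subsets of $B\cup W_{m_{a_i}}$, so that $F_0=\cF(m_z)$. Apply Lemma \ref{lem:sym} to each of these problems. The total failure probability, over all $i$ and all $z\in\cZ$, is $O_\delta(\log^{-1/4}n)$.

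Take $T,A,j$ from that lemma. Resizing $T$ to $K_0$ vertices costs $o(a_i\tau)$ and gives a member of cluster $j$. So $b_j(K_0,0)\ge F_i-(2+o(1))a_i\tau$. Let $r$ be the rank of $j$ for $(K_0,0)$. By (c) and Lemma \ref{lem:rem}(i),
\[
(2+o(1))a_i\tau\le\sqrt{2a_iK(\log r+a_iL)},
\]
so $\log r\ge(1-o(1))a_iL$. Hence there are deterministic integers $r_i\le e^{a_iL}$ with $\log r_i=(1-o(1))a_iL$, such that $r_i\le N$ and
\begin{equation}\label{eq:low}
b_{(r_i)}(0)\ge F_i-(2+o(1))a_i\tau.
\end{equation}
In the other direction, let $|i-i'|\le1$. Parts (ii) and (iii) of Lemma \ref{lem:rem}, together with \eqref{eq:inner}, give
\begin{equation}\label{eq:up}
F_{i'}\ge b_{(r_i)}(a_{i'})+(1-o(1))\tau\sqrt{2a_{i'}(a_i+a_{i'})}.
\end{equation}
Since $b_{(r_i)}(a_{i'})\ge b_{(r_i)}(0)$, these two inequalities yield
\[
F_{i'}-F_i\ge\tau\Big(\sqrt{2a_{i'}(a_i+a_{i'})}-2a_i\Big)-o(a_i\tau)=\frac32(a_{i'}-a_i)\tau-O(\delta^2a_i\tau).
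\]
This also holds with $i$ and $i'$ exchanged. Summing over consecutive indices gives $F_i=y+\frac32a_i\tau+O(\delta a_i\tau)$.

Now use $b_{(r_i)}(0)\le b_{(r_i)}(z)\le b_{(r_i)}(a_i)$, with \eqref{eq:low} and the case $i'=i$ of \eqref{eq:up}. We get $b_{(r_i)}(z)=y-\frac12a_i\tau+O(\delta a_i\tau)$. This is \eqref{eq:count} for $r=r_i$, because $\tau=sL$. The other ranks follow by monotonicity in $r$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $z\in\cZ$ and rank the clusters for $(K-z,z)$. Suppose the conclusion of Proposition \ref{prop:count} holds for some number $y$, and that of Lemma \ref{lem:rem} holds. Let $z\le m\le3m_z$ and $x=\log\binom mz/(zL)$. Consider either of the functions $X_{(r)}(A)$ and $b_{(r)}+\xi(A,T_{(r)})$, where $r\le N$, $A\subseteq W_m$ and $|A|=z$. Its maximum is at least $y+(1+x/2-O(\delta))z\tau$, and every maximizer satisfies
\begin{equation}\label{eq:local}
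\log r+\log\binom mz\le(2+O(\sqrt\delta))zL.
\end{equation}
\end{lemma}

\begin{proof}
Note that $0\le x\le1+o(1)$. Write $\sigma=\log r/(zL)$ and
\[
\phi(\sigma)=-\frac\sigma2+\sqrt{2(\sigma+x)}=1+\frac x2-\frac12\big(\sqrt{\sigma+x}-\sqrt2\big)^2.
\]
The lower bound follows from \eqref{eq:count} and Lemma \ref{lem:rem}(ii),(iii), applied with $r=\lceil e^{\max\{1,2-x\}zL}\rceil$.

Ranks with $\sigma<1$ satisfy \eqref{eq:local}. If $\sigma\ge1$ and $\log r\le\eps KL/2$, then Lemma \ref{lem:rem}(i),(ii) bound both functions by $y+(\phi(\sigma)+O(\delta\sigma))z\tau$. This is below the lower bound unless \eqref{eq:local} holds.

For larger ranks, $b_{(r)}\le y-\eps K\tau/5$ and $\cE=O(KL)$. Both functions are then at most $y-\eps K\tau/5+O(\sqrt{zK}\,\tau)$. This is less than $y$, since $z\le K^{3/4}$.
\end{proof}

\subsection{Changing the size of the pool}

Put $R(z)=\sqrt\eps\,z\tau+\log n\,\sqrt{zK}$. By \eqref{eq:inner},
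\begin{equation}\label{eq:triv}
\cV(z,m)\le\cF(m)+O(R(z))\qquad\text{for }z\in\cZ.
\end{equation}

\begin{proposition}\label{prop:pool}
W.h.p., for all $z\in\cZ$,
\begin{align}
\cV(z,m')-\cV(z,m)&\ge(1-O(\sqrt\delta))\frac{sz}2\log\frac{m'}m-O(R(z)),&&z\le m\le m'\le3m_z,\label{eq:U}\\
\cF(m_z)-\cV(z,m)&\le(1+O(\sqrt\delta))\frac{sz}2\log\frac{m_z}m+O(R(z)),&&z\le m\le m_z.\label{eq:L}
\end{align}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:U}]
Rank the clusters for $(K-z,z)$ and define
\[
\cU(m)=\max\{b_{(r)}+\xi(A,T_{(r)}):r\le N,\ A\subseteq W_m,\ |A|=z\}.
\]
On $\Omega$ we always have $|\xi(A,T)|=O(\sqrt{zK}\,\tau)=o(\eps H_*)$. So, by Lemma \ref{lem:ground} and resizing, an optimal $T$ in $\cV(z,m)$ has $H(T)\ge(1-2\eps)H_*$. It becomes good when resized to $K$ vertices, and hence lies in a cluster. Thus $\cV(z,m)=\max_{r,A}X_{(r)}(A)$. Lemmas \ref{lem:local} and \ref{lem:rem}(ii) now give $\cV(z,m)=\cU(m)+O(R(z))$.

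Condition on $\xi_B\in\Omega_B$ such that the conclusion of Proposition \ref{prop:count} holds for some $y$. This is a property of $\xi_B$ alone, and it holds w.h.p. By Talagrand's inequality, w.h.p.\ every $\cU(m)$ is within $O(\sqrt{zK\log n})$ of its conditional mean. It therefore suffices to prove that
\begin{equation}\label{eq:step}
\E[\cU(m)-\cU(m-1)]\ge(1-O(\sqrt\delta))\frac{sz}{2m}\qquad\text{for } z<m\le3m_z.
\end{equation}

\emph{A switching argument.} Condition also on the signs at $w_1,\dots,w_{m-1}$. Let $\eta\in\{\pm1\}^B$ be the vector of signs at $w_m$, and write $\eta(T)=\sum_{u\in T}\eta_u$. Then
\[
\cU(m)-\cU(m-1)=\max\{f(\eta),0\},\qquad f(\eta)=\max_r\big(c_r+\eta(T_{(r)})\big),
\]
for some constants $c_r$. Let $r(\eta)$ be the smallest maximizing rank, and put $\Lambda=\eta(T_{(r(\eta))})$. Changing a $-1$ to $+1$ inside $T_{(r(\eta))}$ raises $f$ by $2$ and leaves $r(\eta)$ unchanged.

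Let $p$ be the probability mass function of a sum of $K$ uniform signs. Changing $i$ uniformly chosen minus signs in $T_{(r)}$ maps the uniform law on $\{\eta(T_{(r)})=\lambda\}$ to the uniform law on $\{\eta(T_{(r)})=\lambda+2i\}$. Therefore
\[
\Prob\big(r(\eta)=r,\ f\ge2i,\ \Lambda=\lambda+2i\big)\ge\frac{p(\lambda+2i)}{p(\lambda)}\,\Prob\big(r(\eta)=r,\ f\ge0,\ \Lambda=\lambda\big).
\]
Summing over $r$, $\lambda$ and $i\ge1$ gives
\begin{equation}\label{eq:switch}
\E\max\{f,0\}\ge\E\big[1_{f\ge0}\,\psi(\Lambda)\big],\qquad \psi(\lambda)=2\sum_{i\ge1}\frac{p(\lambda+2i)}{p(\lambda)}.
\end{equation}
We have $p(\lambda+2)/p(\lambda)=(K-\lambda)/(K+\lambda+2)$. So the first $J=\lfloor\delta\tau/2\rfloor$ successive ratios in $\psi(\lambda)$ are at least $\rho=1-2(|\lambda|+\delta\tau)/K$. If $\rho>0$, then $\rho^J\le e^{-\delta^2L/2}=o(1)$. Summing the geometric series gives, for all $\lambda$,
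\begin{equation}\label{eq:mills}
\psi(\lambda)\ge(1-o(1))\Big(\frac K{|\lambda|+\delta\tau}-2\Big).
\end{equation}

\emph{Averaging over the pool.} Now condition on $\xi_B$ only. Let $r^*$ be the smallest maximizing rank in $\cU(m)$, and let $A^*$ be a uniformly chosen best set for that rank. If $w_m\in A^*$, then $f\ge0$ and $r(\eta)=r^*$. Since the pool vertices are exchangeable, \eqref{eq:switch} gives
\[
\E[\cU(m)-\cU(m-1)]\ge\frac1m\,\E\sum_{v\in A^*}\psi\big(\xi(v,T_{(r^*)})\big).
\]
By \eqref{eq:local} and Lemma \ref{lem:rem}(i), with probability $1-O(1/n)$,
\[
\sum_{v\in A^*}|\xi(v,T_{(r^*)})|\le(2+O(\sqrt\delta))z\tau.
\]
On this event, \eqref{eq:mills} and Jensen's inequality show that the sum of the $\psi$'s is at least $(1-O(\sqrt\delta))zK/(2\tau)$. Off this event it is nonnegative. As $K/\tau=s$, this proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:L}]
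Put $w=\log(m_z/m)$. First suppose $w\ge\sqrt\delta L$. In Lemma \ref{lem:local} take $y=\cF(m_z)-\frac32z\tau$, and note that $x\ge\log(m/z)/L=1-w/L-o(1)$. This gives
\[
\cF(m_z)-\cV(z,m)\le\Big(\frac{1-x}2+O(\delta)\Big)z\tau\le\frac{sz}2\big(w+O(\delta L)\big),
\]
which implies \eqref{eq:L}.

Now suppose $w<\sqrt\delta L$. Apply Lemma \ref{lem:sym} with $K'=K$ and $a=z$, obtaining $T,A,j$. Put $z^*=|A|$. By part (a) and the definition of $m_z$,
\[
z-3\sqrt{z\log n}\le z^*\le z.
\]
Let $r$ be the rank of $j$ for $(K-z^*,z^*)$. As in Proposition \ref{prop:count}, part (c) and Lemma \ref{lem:rem}(i) give $\log r\ge(1-o(1))zL$.

We also have $\log r\le3z^*L$. Indeed, part (b) gives $\cF(m_z)\le b_{(r)}+(2+o(1))z\tau$. If $\log r>3z^*L$, then Lemma \ref{lem:rem}(ii),(iii) at rank $\lfloor e^{3z^*L}\rfloor$ would give $\cF(m_z)\ge b_{(r)}+(\sqrt8-o(1))z\tau$, a contradiction.

Since $T$ lies in cluster $j$, we have $\cF(m_z)\le X_{(r)}(A)+H(A)$. Lemma \ref{lem:rem} at rank $r$ now gives
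\begin{align*}
\cF(m_z)&\le b_{(r)}+\sqrt{2z^*K\Big(\log r+\log\binom{m_z}{z^*}\Big)}+O(R(z)),\\
\cV(z^*,m)&\ge b_{(r)}+\sqrt{2z^*K\Big(\log r+\log\binom m{z^*}\Big)}-O(R(z)).
\end{align*}
Both inner brackets are at least $(2-O(\sqrt\delta))zL$. They differ by at most $z\log\frac{m_z}{m-z}\le z(w+O(e^{-L/2}))$. Hence
\[
\cF(m_z)-\cV(z^*,m)\le(1+O(\sqrt\delta))\frac{sz}2w+O(R(z)).
\]
By Lemma \ref{lem:raise}, raising the overlap from $z^*$ to $z$ costs $O(\sqrt{z\log n}\sqrt{K\log n})=O(R(z))$.
\end{proof}

\subsection{Completion of the proof}

\paragraph{Very small and very large overlaps.}
Apply Lemma \ref{lem:sym}(b) with $K'=K$ and $a=\lceil2\max\{z_0,z_-\}\rceil$, so that $m_a\ge k$. Resizing $T$ to $K$ vertices shows that $\cF(k)-\cF(0)=O((z_0+z_-)\tau)$. In the same way, $\cF(m_{z_-})-\cF(0)=O(z_-\tau)$.

Next, $\cV(z,k)\ge\cF(0)-O(z\sqrt{K\log n})$ for every $z\le k$. For $z\le0.9K$ this is Lemma \ref{lem:raise}. For larger $z$, both $\cV(z,k)$ and $\cF(0)$ are $O(K\tau)$ by Lemma \ref{lem:norm}(i). That lemma also gives $\cV(z,k)\le\cF(k)+O(z^{3/2}\sqrt{\log n})$. Since $I(z)\le zL+z_0$, for $\lfloor z_0\rfloor\le z\le k$ we obtain
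\[
|\cV(z,k)-\cF(k)|+sI(z)=O\big((z+z_-)\sqrt{K\log n}\big).
\]
The right side is $O(\sqrt K\log^2n)$ if $z\le z_-$, and $o(z^2)$ if $z\ge\sqrt K\log n$. By \eqref{eq:reduce}, the theorem holds in these two ranges. For the remaining range, note that $\sqrt K\log n\le K^{0.7}$.

\paragraph{The growth of $\cF$.}
Let $z<z'$ be points of $\cZ$ with $z'/z=1+\delta+o(1)$. Then $\log(m_{z'}/m_z)=\log(1+\delta)+o(1)$. By \eqref{eq:triv}, and by \eqref{eq:L} with $m=m_z$,
\[
\cV(z,m_{z'})-\cV(z,m_z)-O(R(z))\le\cF(m_{z'})-\cF(m_z)\le\cF(m_{z'})-\cV(z',m_z)+O(R(z')).
\]
Bound the left side by \eqref{eq:U} and the right side by \eqref{eq:L}. This gives
\[
\cF(m_{z'})-\cF(m_z)=(1+O(\sqrt\delta))\frac s2(z'-z)+O(R(z')).
\]
Sum this along a chain of such points starting at $z_-$, and use that $\cF$ is nondecreasing. For all $m$ with $Km/n\le K^{3/4}/4$ we get
\begin{equation}\label{eq:F}
\cF(m)-\cF(0)=(1+O(\sqrt\delta))\frac s2\cdot\frac{Km}n+O_\delta\big(R(Km/n)+z_-\tau\big).
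\end{equation}

\paragraph{The remaining overlaps.}
Let $z\in\cZ$ with $\lfloor z_0\rfloor\le z\le\min\{k,2K^{0.7}\}$. Suppose first that $k\le m_z$. Combining \eqref{eq:triv}, \eqref{eq:U} and \eqref{eq:L} gives
\[
\cF(m_z)-\cV(z,k)=(1+O(\sqrt\delta))\frac{sz}2\log\frac{m_z}k+O(R(z)).
\]
Here $\log(m_z/k)=\log(z/z_0)+o(1)$. Subtracting $\cF(m_z)-\cF(k)$, as given by \eqref{eq:F}, we get
\begin{equation}\label{eq:final}
\cF(k)-\cV(z,k)=\frac s2I(z)+O\big(\sqrt\delta\,s(z+I(z))\big)+O_\delta\big(R(z)+z_-\tau\big).
\end{equation}
If instead $k>m_z$, then $z=(1+o(1))z_0$ and $I(z)=o(z)$. In this case \eqref{eq:final} follows from \eqref{eq:F} and
\[
\cF(m_z)-O(R(z))\le\cV(z,m_z)\le\cV(z,k)\le\cF(k)+O(R(z)).
\]

For $z\notin\cZ$, use Lemma \ref{lem:raise} to compare $\cV(z,k)$ with its values at the grid points on either side. The extra error is $O(\delta z\sqrt{K/\log n})=O(\delta sz)$, and $sI$ also changes by $O(\delta sz)$. So \eqref{eq:final} holds throughout the remaining range.

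Finally, $\sqrt\eps\,z\tau=o(s(z+I(z)))$. If $K\ge n^{1/3}$, this holds because $\eps\le e^{-L/3000}$. If $K<n^{1/3}$, it holds because $z_0\le n^{-1/3}$, so that $z+I(z)\ge zL/3$. As $\delta$ is arbitrary, \eqref{eq:reduce} and \eqref{eq:final} prove Theorem \ref{thm:curve}. \qed

\section{Proofs for the Phase Diagram}

Put $\varrho(z)=z^2+sz\log(ez/z_0)$, and fix $c>0$. By Theorem \ref{thm:curve}, w.h.p.
\begin{equation}\label{eq:use}
d(z)=\dER+\Phi(z)+o(\varrho(z')),
\end{equation}
uniformly over $\lfloor z_0\rfloor\le z\le z'\le k$ with $z'\ge z_0$ and $z'\ge\min\{\log^4n,cs\}$.

To see this, we check that the last error term of Theorem \ref{thm:curve} is $o(\varrho(z'))$. If $z'\ge\log^4n$, it is $o(sz')$. Otherwise $K$ is polylogarithmic in $n$, $z'\ge c\log^2n$ and $\log(ez'/z_0)=\Omega(\log n)$, so it is again $o(\varrho(z'))$.

We also use that $I(\lfloor z_0\rfloor)\le1$ and $4\Phi'(t)=2t-s\log(t/z_0)$.

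\begin{proof}[Proof of Theorem \ref{thm:phase}]
(1) We have $2z_0/s=(2k/\tau)Le^{-L}=2k\tau/n$, so the hypothesis says that
\[
(1+\delta)Le^{-L}\le2z_0/s\le(1-\delta)/e.
\]
Let $w>1$ solve $we^{-w}=2z_0/s$. Then $1+c(\delta)\le w<L$ and $w\ge\frac12\log(s/z_0)$. Put $\hat z=sw/2=z_0e^w$. Then $ez_0\le\hat z\le k/(1+\delta)$.

Since $4\Phi'(x\hat z)=s\big((x-1)w-\log x\big)$, for $x$ near $1$ we have
\[
\Phi(x\hat z)-\Phi(\hat z)=\frac{s\hat z}8(x-1)^2\big(w-1+O(|x-1|)\big).
\]
Let $\gamma>0$ be small in terms of $\delta$. Take $z_1,z_2=(1\mp\gamma)\hat z$ and $\zeta_1,\zeta_2=(1\mp\gamma/3)\hat z$, rounded to integers. Then $\Phi$ has a well of depth $\Omega(s^2w^2)$, while $\varrho(z_2)=O(s^2w^2)$. Apply \eqref{eq:use}.

(2) The function $t/\log(et/z_0)$ is increasing for $t\ge z_0$. So the hypothesis gives $2t\le(1-\delta)s\log(et/z_0)$ on $[z_0,k]$. Also $z_0/s\le Le^{-L}\to0$, so $t=o(s)$ when $t/z_0$ is bounded. Together these give
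\[
4\Phi'(t)\le-\frac\delta2s\log(t/z_0)+o(s)\qquad\text{on }[z_0,k].
\]
Integrating, $\Phi(z')-\Phi(z)\le-\Omega(sz'\log(ez'/z_0))=-\Omega(\varrho(z'))$. Apply \eqref{eq:use}.

(3) Here $z_0\ge(1+\delta)s/(2e)$, so $s\log(t/z_0)\le st/(ez_0)\le2t/(1+\delta)$. Hence $\Phi(z')-\Phi(z)=\Omega(z'^2)=\Omega(\varrho(z'))$. Apply \eqref{eq:use}.

(4) We have $sI(z)=\tau z+O(sk)$ on $[0,k]$. So, uniformly for $z\ge\lfloor z_0\rfloor$,
\[
4(d(z)-\dER)=z^2-\tau z+o(k^2+k\tau).
\]
For $z<z_0$ we have $d(z)\le\dER+z_0^2=\dER+o(k^2)$. Both claims follow by maximizing $z^2-\tau z$ over $[0,k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clauses}]
(1) The hypotheses give $z_0=o(s)$ and $s\le\tau=o(k)$. On the window $[D_1\lceil s\rceil,D_2\lceil s\rceil]$ we have $\Phi(z)=-(\frac14+o(1))sz\log(s/z_0)$. Moreover, $\Phi(\lfloor C_0z_0\rfloor)=o(s^2)$ and $\Phi(\lfloor(1-\delta)k\rfloor)=\Omega(k^2)$. Apply \eqref{eq:use}, first with $z'=\lceil D_2\lceil s\rceil\rceil$ and then with $z'=k$.

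(2) By \eqref{eq:reduce}, $2(d(z+1)-d(z))=z-(\cV(z,k)-\cV(z+1,k))$. For $z\le0.9K$, Lemma \ref{lem:raise} bounds the bracket by $O(\sqrt{K\log n})$, and by $O_\delta(\tau)$ if $z\le(1-\delta)k$.

For $z>0.9K$, take an optimal pair $(T,A)$ and replace any $u\in T$ by any $v\in W_k\setminus A$. The loss is at most $\xi(u,W_k)+3(K-z)$. W.h.p.\ every $u\in B$ has $\xi(u,W_k)\le2\sqrt{K\log n}$, so the loss is less than $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mcmc}]
Let $\cA$ be the family of $K$-sets with overlap at most $\zeta_1$, and let $\partial\cA$ consist of those with overlap exactly $\zeta_1$. With $D$ the depth in Theorem \ref{thm:phase}(1),
\[
\frac{\pi_\beta(\partial\cA)}{\pi_\beta(\cA)}\le\binom nKe^{-\beta D}\le e^{K(L+1)-\beta D}\le e^{-\beta D/2}.
\]
By stationarity, the law of the chain is at most $\pi_\beta/\pi_\beta(\cA)$ at every time. The chain must visit $\partial\cA$ before it leaves $\cA$, so a union bound over the $t$ steps finishes the proof.
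\end{proof}

\section{Proof of Proposition \ref{prop:gap}}

The point is that a typical set of the first moment density can be improved by one swap. The same obstruction governs exact recovery of a planted community \cite{HWX17}.

Work in $G_0$, with $H$ and $\xi$ as in Section \ref{sec:near}. Put $M=\binom K2$ and $\lambda=Ke^{-L/8}$, which is a positive power of $n$ up to a factor $n^{o(1)}$. Fix a $K$-set $S$ and a possible value $t\in[t_*-\lambda s,\,t_*+s\log n]$ of $H(S)$. Then $t=(1+o(1))K\tau$.

If $S$ maximizes $H$, no swap improves it. So one of the following holds:
\begin{itemize}
\item[(A)] every $v\notin S$ has $\xi(v,S)\le\frac32\tau+1$;
\item[(B)] every $u\in S$ has $\xi(u,S)\ge\frac32\tau$.
\end{itemize}
By Stirling's formula, a sum of $(1+o(1))K$ independent signs with common mean $o(1)$ deviates from its mean by at least $c\tau$, in a prescribed direction, with probability $e^{-(c^2/2+o(1))L}$.

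Event (A) is independent of $H(S)$. Its probability is $(1-e^{-(9/8+o(1))L})^{n-K}\le\exp(-\lambda n^{-o(1)})$.

For (B), let $Q$ make the signs inside $S$ independent with mean $\mu=t/M=(2+o(1))/s$. This does not change their law given $H(S)=t$. Also $Q(H(S)=t)\ge1/(M+1)$, because $t$ is the mode. Fix $U\subset S$ with $|U|=\lfloor K/L\rfloor$. By Hoeffding's inequality and a union bound, with $Q$-probability at least $1-e^{-K/5}$ every $U'\subseteq U$ has
\[
\xi(U',U)\le\mu|U'||U|+|U|\sqrt K.
\]
In that case at least half of the vertices $u\in U$ have $\xi(u,U)\le\mu|U|+2\sqrt K=o(\tau)$. The sums $\xi(u,S\setminus U)$, $u\in U$, are independent of each other and of $\xi_U$, with mean $(2+o(1))\tau$. So these vertices violate (B) independently, each with probability at least $e^{-(1/8+o(1))L}$. Hence $Q(\mathrm B)\le\exp(-\lambda n^{-o(1)})$.

We have shown that $\Prob(S\text{ maximizes }H\mid H(S)=t)\le e^{-\lambda'}$ for some $\lambda'=\lambda n^{-o(1)}\le\lambda$. By Hoeffding's inequality, for every $t\ge0$,
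\[
\binom nK\Prob(H(S)\ge t)\le e^{(t_*^2-t^2)/(2M)}\le e^{(t_*-t)t_*/M},\qquad \frac{t_*}M=\frac{2+o(1)}s.
\]
So $\max H>t_*+s\log n$ has probability $o(1)$. The probability that $\max H$ lies in $[t_*-\lambda's/8,\,t_*+s\log n]$ is at most $n^2e^{-\lambda'/2}=o(1)$. Since $\dER=\frac12(M+\max H)$ and $\lambda's=K^{3/2}(K/n)^{1/8}n^{-o(1)}$, the proposition follows. \qed

\section{Conclusion and future directions}

The phase diagram predicted by the first moment curve is correct, including its constants, although the curve itself is not tight. Three questions remain.
\begin{itemize}
\item[(1)] Is $d$ increasing step by step throughout the increasing phase? Theorem \ref{thm:clauses}(2) gives this on $[z_0,(1-\delta)k]$ only when $k\ge ELn/\tau$.
\item[(2)] Is the exponent $1/8$ in Proposition \ref{prop:gap} optimal? We have not proved a matching lower bound.
\item[(3)] Does Theorem \ref{thm:curve} have an analogue for free energies? This could extend Corollary \ref{cor:mcmc} to higher temperatures.
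\end{itemize}

\appendix
\section{Auxiliary lemmas}\label{app}

We use four standard inequalities.
\begin{itemize}
\item \emph{Hoeffding.} If $Y=\sum a_e\xi_e$ with independent $\xi_e\in\{\pm1\}$, then $\Prob(Y-\E Y\ge t)\le\exp(-t^2/(2\sum a_e^2))$.
\item \emph{Talagrand} \cite{Tal95}. A convex $\lambda$-Lipschitz function $f$ of independent uniform signs satisfies $\Prob(|f-\E f|\ge t)\le Ce^{-ct^2/\lambda^2}$.
\item \emph{Matrix norm} \cite[Corollary 4.4.8]{Ver18}. For fixed $U$, we have $\Prob\big(\|\xi_U\|>C(\sqrt{|U|}+t)\big)\le4e^{-t^2}$.
\item \emph{Hypergeometric tails} \cite[Section 2.1]{JLR}. A hypergeometric variable $Y$ with mean $a$ satisfies $\Prob(|Y-a|\ge t)\le2e^{-t^2/(3a)}$ for $t\le a$.
\end{itemize}

\begin{lemma}\label{lem:second}
Let $\xi_e$ be independent uniform signs, and write $\xi(J)=\sum_{e\in J}\xi_e$. Let $\cA$ be a finite family of $M$-element index sets, with $M$ and $n$ large. Assume that $\mu:=\sqrt{2\log|\cA|/M}\le1/2$, and let $\Delta\ge0$. Suppose that for each $J\in\cA$ the family splits into at most $n$ classes $\cC$, each satisfying one of the following:
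\begin{itemize}
\item[(a)] $\log|\cC|+\mu^2\max_{J'\in\cC}|J\cap J'|\le\log|\cA|+\Delta$;
\item[(b)] $|J\setminus J'|=D$ is constant on $\cC$, the set $J\cap J'$ takes at most $e^h$ values on $\cC$, and $\log|\cC|+100h\le0.49\mu^2D+\Delta$.
\end{itemize}
Then, with probability at least $1-n^{-10}$,
\[
\max_{J\in\cA}\xi(J)\ge\mu M-C\sqrt{M(\Delta+\mu^4M+\log n)}.
\]
\end{lemma}

\begin{proof}
Let $\ell_J=\prod_{e\in J}(1+\mu\xi_e)$. This is the density of the law $Q_J$ under which the signs in $J$ have mean $\mu$. Let $E_J$ be the event that $\mu M-2\sqrt M\le\xi(J)\le\mu M$ and that
\[
\xi(J\setminus J')\ge\mu D-\sqrt{2D(h+3\log n)}
\]
for every $J'$ in a class of type (b). The Berry--Esseen theorem and Hoeffding's inequality give $Q_J(E_J)\ge1/3$. So $Z=|\cA|^{-1}\sum_J\ell_J1_{E_J}$ has $\E Z\ge1/3$.

Since $E_J$ depends only on the signs in $J$, we have $\E[\ell_J\ell_{J'}1_{E_J}]=\E_{Q_J}[\ell_{J\cap J'}1_{E_J}]$. For type (a), this is at most $(1+\mu^2)^{|J\cap J'|}$. For type (b), on $E_J$ we have $\xi(J\cap J')\le\mu(M-D)+\sqrt{2D(h+3\log n)}$. Using $\log(1+\mu\xi_e)=\xi_e\operatorname{artanh}\mu+\frac12\log(1-\mu^2)$, we get
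\begin{align*}
\log\ell_{J\cap J'}&\le(M-D)\Big(\frac{\mu^2}2+\mu^4\Big)+2\mu\sqrt{D(h+3\log n)}\\
&\le\log|\cA|+\mu^4M-0.49\mu^2D+100h+300\log n.
\end{align*}
Summing over the classes gives $\E Z^2\le n^{301}e^{\Delta+\mu^4M}$. By the Cauchy--Schwarz inequality,
\[
\Prob\Big(\max_J\xi(J)\ge\mu M-2\sqrt M\Big)\ge\Prob(Z>0)\ge\frac19\,n^{-301}e^{-\Delta-\mu^4M}.
\]
The maximum is convex and $\sqrt M$-Lipschitz. Talagrand's inequality therefore bounds its mean from below, and a second application gives the stated probability.
\end{proof}

\end{document}
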